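# Gauge invariance of Kuperberg invariants by sweeping a line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Ng and Wang proved that the Kuperberg invariants of all framed 3-manifolds of genus one, and of a family of genus two, depend only on the tensor category of representations of the Hopf algebra. We give a short proof. We cut a Heegaard diagram open, lay it in the plane, and move a line carrying the Drinfeld twist across it. This leaves four one-line checks. The argument does not depend on the manifold, so it proves gauge invariance for every closed framed 3-manifold.

## 1. Introduction

Let $H$ be a finite-dimensional Hopf algebra over any field $k$. Kuperberg [Ku] assigned a scalar $K(M,f,H)$ to every closed connected oriented 3-manifold $M$ with a framing $f$. A quantity attached to $H$ is a *gauge invariant* if it depends only on the tensor category $\operatorname{Rep}(H)$.

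**Previous results.** For semisimple $H$ over $\mathbb C$, gauge invariance of $K$ follows from Barrett and Westbury [BW]. For factorizable ribbon $H$ and a suitable framing, Chang and Cui [CC] deduced it from a comparison with the Hennings invariant. For arbitrary $H$, the following cases were known.

- Kashina, Montgomery and Ng [KMN] proved gauge invariance of the indicators $\nu_n(H)$, and Shimizu [Sh] extended this to all integers $n$. These are the invariants of certain framed lens spaces $L(n,1)$.
- Chang, Ng and Wang [CNW, Theorems 1.2 and 1.3] treated all framed manifolds of genus one, and a family $(\mathbb M_{m,n},f_{m,n})$ of genus two. They asked whether the result holds for all framed 3-manifolds [CNW, Question 1.1].
- Chang, Wang and Zhai [CWZ] treated the Weeks manifold with any framing, and the 3-torus with one framing.

To my knowledge, these are the strongest results and the only proofs available for arbitrary $H$. Each proof is a computation with the formula for a particular diagram.

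**What is new.** We give one short argument that covers all these cases and answers the question.

> **Theorem.** Let $(M,f)$ be any closed connected oriented framed 3-manifold. If $H$ and $H'$ are finite-dimensional Hopf algebras over $k$ and $\operatorname{Rep}(H)\simeq\operatorname{Rep}(H')$ as tensor categories, then $K(M,f,H)=K(M,f,H')$.

The genus-one proof in [CNW] uses two explicit families of framed diagrams, recursions for their antipode exponents, a trace formula, a section of cocycle identities, a long cancellation, and a classification of framings by spin class and degree. Genus two takes a second long computation. Here two short algebraic lemmas and a planar picture replace all of this.

We use three outside inputs, all of which [CNW] also uses:

1. Kuperberg's construction, with its moves on diagrams, recalled in §3.
2. Textbook facts on integrals and twists, recalled in §2.
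3. The fact that $\operatorname{Rep}(H)\simeq\operatorname{Rep}(H')$ if and only if $H'$ is isomorphic to a Drinfeld twist $H_F$ [NS].

By the third, it suffices to prove $K(M,f,H_F)=K(M,f,H)$.

**Sources of ideas.** The sweep imitates the proof that a monoidal functor respects planar string diagrams (cf. [JS]). It uses algebra elements placed on curves, as in [KR]. Cutting along meridians to obtain a planar diagram is used for unimodular pivotal categories in [CGPT]. The clearing of twist fronts in Lemma 3 was done for particular lens space diagrams in [CNW]. A formula for the twisted cointegral, as in Lemma 2(b), is given for unimodular $H$ in [AEGN, Theorem 3.4].

## 2. Algebra

Write $\Delta^n(h)=h_{(1)}\otimes\dots\otimes h_{(n)}$, with $\Delta^0=\varepsilon$ and $\Delta^1=\mathrm{id}$. Summation signs are suppressed.

**Integrals** [Ra]. Fix a nonzero left integral $\Lambda\in H$. Then
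$$h\Lambda=\varepsilon(h)\Lambda,\qquad \Lambda h=\alpha(h)\Lambda,\qquad S^2(\Lambda)=q\Lambda$$
for an algebra map $\alpha:H\to k$ and a scalar $q\ne0$. Let $\lambda\in H^*$ be the right cointegral with $\lambda(\Lambda)=1$. It is the *unique* functional satisfying
$$(\lambda\otimes\mathrm{id})\Delta(\Lambda)=1.\tag{1}$$
We also have
$$\Lambda_{(1)}\otimes h\Lambda_{(2)}=S(h)\Lambda_{(1)}\otimes\Lambda_{(2)},\tag{2}$$
$$\alpha(h_{(2)})\,\lambda\big(xS^{-1}(h_{(1)})\big)=\lambda(S(h)x).\tag{3}$$
Identity (3) is Radford's formula $\lambda(xy)=\alpha(y_{(1)})\lambda(S^2(y_{(2)})x)$ with $y=\alpha(h_{(2)})S^{-1}(h_{(1)})$.

**Twists** [Ma, §2.3]. A twist is an invertible $F=F^1\otimes F^2\in H^{\otimes2}$ such that $(\varepsilon\otimes\mathrm{id})F=(\mathrm{id}\otimes\varepsilon)F=1$ and
$$F_3:=(F\otimes1)(\Delta\otimes\mathrm{id})(F)=(1\otimes F)(\mathrm{id}\otimes\Delta)(F).\tag{4}$$
Write $F^{-1}=d\otimes e$. The element $u=F^1S(F^2)$ has inverse $S(d)e$. Hence
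$$S(F^1)u^{-1}F^2=1,\qquad d\,u\,S(e)=1.\tag{5}$$
The Hopf algebra $H_F$ has the algebra structure and counit of $H$, and
$$\Delta_F(h)=F\Delta(h)F^{-1},\qquad S_F(h)=uS(h)u^{-1}.$$
We use the same $\Lambda$ for $H_F$, and write $\lambda_F$ and $q_F$ for its normalized cointegral and its scalar $q$.

**The tensors $J_w$.** For $X\in H^{\otimes m}$ and $Y\in H^{\otimes n}$, put
$$X*Y=(X\otimes Y)\,(\Delta^m\otimes\Delta^n)(F).$$
This product has unit $1\in k$. It is associative, because for $Z\in H^{\otimes p}$ equation (4) shows that both bracketings equal
$$X*Y*Z=(X\otimes Y\otimes Z)\,(\Delta^m\otimes\Delta^n\otimes\Delta^p)(F_3).\tag{6}$$
Define invertible elements $v_s\in H$, for $s\in\mathbb Z$, by
$$v_0=1,\qquad v_s\,u\,S(v_{s+1})=1.\tag{7}$$
In particular $v_{-1}=u^{-1}$. A *word* is a sequence of integers $w=(s_1,\dots,s_n)$, of length $|w|=n\geq0$. Set
$$S^w=S^{s_1}\otimes\dots\otimes S^{s_n},\qquad J_w=v_{s_1}*\dots*v_{s_n}.$$

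**Lemma 1.** $S_F^w\Delta_F^{|w|}(h)=S^w\big(J_w\,\Delta^{|w|}(h)\,J_w^{-1}\big)$ for every word $w$ and $h\in H$.

*Proof.* Let $R_s(h)=S^s(v_shv_s^{-1})$. Then $R_0=\mathrm{id}$, and (7) gives $R_s\circ S_F=R_{s+1}$. So $R_s=S_F^s$ for all $s$, which is the case $|w|=1$. The empty word is trivial. If the claim holds for words $l$ and $r$, apply the tensor product of the two identities to $\Delta_F(h)=F\Delta(h)F^{-1}$. This gives the claim for the concatenation $lr$. ∎

For $X=x\otimes y\otimes z\in H^{\otimes3}$, define a functional, depending linearly on $X$, by
$$\lambda[X](a)=\alpha(y)\,\lambda\big(z\,a\,S^{-1}(x)\big).$$
Put $E=F_3^{-1}(u\otimes1\otimes1)$.

**Lemma 2.** (a) $\lambda[\Delta^3(h)]=\varepsilon(h)\lambda$. (b) $\lambda[E]=\lambda_F$. (c) $q_F=q$.

*Proof.* (a) By (3), $\lambda[\Delta^3(h)](a)=\lambda(S(h_{(1)})h_{(2)}a)=\varepsilon(h)\lambda(a)$.

(b) Let $d'\otimes e'$ be a second copy of $F^{-1}$, and put $c=\alpha(e)S^{-1}(du)$. By (4),
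$$E=d_{(1)}d'u\otimes d_{(2)}e'\otimes e=du\otimes\Delta(e)F^{-1}.$$
The first expression and (3) give
$$\lambda[E](a)=\lambda(S(d)e\,a\,c)=\lambda(u^{-1}ac).$$
Now apply the map $x\otimes y\otimes z\mapsto\Delta(\Lambda)\,(yS^{-1}(x)\otimes z)$ to both expressions. The first gives $\Delta(\Lambda)$, by (5) and the identity $yS^{-1}(x)=S^{-1}(xS(y))$. The second gives $\Delta(\Lambda)F^{-1}(c\otimes1)$. Multiply both by $F$ on the left and use (2):
$$\Delta_F(\Lambda)(c\otimes1)=F\Delta(\Lambda)=(u\otimes1)\Delta(\Lambda).$$
Hence $(\lambda[E]\otimes\mathrm{id})\Delta_F(\Lambda)=1$. By (1) for $H_F$, this means $\lambda[E]=\lambda_F$.

(c) From $S_F^2(\Lambda)=uS(u)^{-1}S^2(\Lambda)S(u)u^{-1}$ we get $q_F=q\,\alpha(S(u))/\alpha(u)$. Applying the algebra map $\alpha\otimes\alpha S\otimes\alpha$ to (4) gives $\alpha(u)=\alpha(S(u))$. ∎

## 3. Kuperberg's invariant in the plane

### 3.1 The definition

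We recall the construction of [Ku] in the conventions of [CNW, §3]. A *framed Heegaard diagram* consists of the following data.

- A closed oriented surface $\Sigma$ of genus $g\ge1$, with oriented *lower curves* $\eta_1,\dots,\eta_g$ and *upper curves* $\mu_1,\dots,\mu_g$. Each system consists of disjoint simple closed curves that cut $\Sigma$ into a sphere with $2g$ holes. The two systems are transverse.
- A vector field $\xi$ whose zeros are a point $\infty$ of index $2$, off the curves, and one saddle on each curve, its *base point*. Near a base point, $\xi=(x,-y)$ and the curve is the $x$-axis.
- *Twist fronts*: disjoint cooriented arcs, and possibly circles, avoiding $\infty$. Each arc joins a lower base point to an upper one, and exactly one arc ends, transversally, at each base point. The coorientation is clockwise around lower base points and counterclockwise around upper ones.

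Measure angles in full turns. An *angle function* of an oriented arc $c$ is a continuous real lift $\theta_c$ of the angle from $\xi$ to the tangent of $c$. It is unique up to adding an integer.

Each Heegaard curve $c$, cut at its base point, is given the angle function that starts at $0$. Let $\theta(c)$ be its final value. Let $\phi(c)$ be the signed number of crossings of $c$ with fronts, where the front at the base point counts with weight $\frac12$. The diagram must satisfy
$$\theta(\eta_i)=\phi(\eta_i),\qquad\theta(\mu_i)=-\phi(\mu_i).$$

Let $c$ be an arc with an angle function. At a transverse crossing of $c$ with an upper curve $\mu$, define the *exponent*
$$s=\lceil\,2(\theta_c-\theta_\mu)\,\rceil .$$
For an orthogonal crossing this is the usual $2(\theta_c-\theta_\mu)+\frac12$. The exponent is even exactly when $\mu$ crosses from the right of $c$ to its left. The exponents along $c$ form the *word* $w$ of $c$.

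To *insert* $X\in H^{\otimes|w|}$ on $c$ means to place the tensor factors of $S^w(X)$ at these crossings, in order. For empty $w$ it means to multiply by the scalar $X$.

Call the diagram *clean* if the fronts are just $g$ arcs $\tau_i$, where $\tau_i$ joins $\eta_i$ to $\mu_i$, lies on the left of both at its ends, and meets no curve elsewhere. Then $\phi(\eta_i)=\frac12$ and $\phi(\mu_i)=-\frac12$, so $\theta(\eta_i)=\theta(\mu_i)=\frac12$.

Kuperberg's general formula involves integrals $\Lambda_{\theta(\eta_i)}$, cointegrals $\lambda_{-\theta(\mu_i)}$, and powers of an automorphism $T$ that count crossings with fronts. For a clean diagram $T$ does not occur, and $\Lambda_{1/2}=\Lambda$ and $\lambda_{-1/2}=\lambda$. The definition of $K(M,f,H)$ therefore reads:

> **(K)** Insert a separate iterated coproduct of $\Lambda$ on each lower curve. Along each upper curve, multiply the factors in order from the base point and apply $\lambda$. Multiply the $g$ results and carry out the suppressed sums.

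Kuperberg proved that every $(M,f)$ has a framed Heegaard diagram, and that his formula depends only on $(M,f)$ and $H$ [Ku, §2.2 and Theorem 4.1]. In particular, the following moves do not change the invariant.

- Reversing the orientation of a curve.
- Taking a band sum of fronts that respects coorientations. This is his exchange move.
- Isotoping the lower curves while fixing $\xi$, the fronts, and neighbourhoods of the lower base points. The curves must avoid $\infty$, but may pass over upper base points. The same holds with lower and upper exchanged. These are composites of his two-point, three-point and base point isotopies.

**Lemma 3.** Every $(M,f)$ has a clean diagram.

*Proof.* If there are closed fronts, follow a path from an arc front, avoiding the arc fronts and $\infty$, until it first hits a closed one. The path can start on either side of the arc, since it can go around an endpoint. So a band sum along such a path absorbs the closed front. Repeat until only arcs remain.

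On each arc, slide the crossings with lower curves along the arc and off its upper end, dragging those curves in thin nested fingers. Then slide the crossings with upper curves off its lower end. The fingers run parallel to the arc and create no new crossings with fronts. Finally, renumber and reorient the curves. ∎

### 3.2 Cutting the diagram open

Fix a clean diagram. Let $N_i$ be a thin annular neighbourhood of $\eta_i\cup\tau_i$. Let $A_i$ and $B_i$ be its boundary circles to the right and to the left of $\eta_i$, both oriented parallel to $\eta_i$.

Remove a small gap from $A_i$ beside the base point of $\eta_i$, and from $B_i$ behind the base point of $\mu_i$. Call the remaining arcs $a_i$ and $b_i$ the *bars*. Near $\tau_i$ the picture is as follows, with `o` marking the base points.

```
                     .-  gap  -.
                     |         |
  mu   <-------------+----o----+--------------
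         start of mu |    :    | end of mu
                     |    :    |
  b    ----->--------'    :    '-------->-----
                          : tau
  eta  ----->-------------o------------->-----

  a    ----->----------  gap  ---------->-----
```

The bar $a_i$ meets the upper curves next to the crossings of $\eta_i$. The bar $b_i$ first meets the end of $\mu_i$, then the upper curves next to the crossings of $\eta_i$, and last the start of $\mu_i$.

Let $P$ be $\Sigma$ with $\infty$ and the interiors of all the $N_i$ removed. It is a plane with $2g$ holes.

**Lemma 4.**

(a) There are angle functions on $a_i$, $\eta_i$, $b_i$ whose words have the form $w_i$, $w_i$, $(-1,w_i,0)$, respectively.

(b) There is an orientation-preserving embedding $P\subset\mathbb R^2$ with the following properties. The bars are horizontal segments at distinct heights, directed from left to right. The field $\xi$ extends to $\mathbb R^2$ without zeros. The angle from $\xi$ to $\partial_x$ has a continuous lift $\Theta:\mathbb R^2\to\mathbb R$ that restricts on the bars to the angle functions of (a).

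*Proof.* Let $\operatorname{rot}$ denote the total change of an angle function around a closed curve. When $A_i$ passes to the right of the saddle of $\eta_i$, the field $(x,-y)$ turns by $-\frac12$. Thus
$$\operatorname{rot}A_i=\theta(\eta_i)+\tfrac12=1.$$
The annulus $N_i$ contains two saddles, so Poincaré–Hopf gives $\operatorname{rot}A_i-\operatorname{rot}B_i=2$. Thus $\operatorname{rot}B_i=-1$.

(a) Consider the half-circle of $B_i$ behind the saddle of $\mu_i$. Along it the tangent turns by $-\frac12$ and $\xi$ turns by $+\frac12$. This accounts for all of $\operatorname{rot}B_i$. Hence $\theta_{b_i}$ has the same value at the first and last crossings of $b_i$.

At these two points $\theta_{\mu_i}$ equals $\frac12$ and $0$, so their exponents are $s-1$ and $s$ for some $s$. At the last crossing $\mu_i$ passes from the right of $b_i$ to its left, so $s$ is even. Add an integer to $\theta_{b_i}$ to make $s=0$, and let $w_i$ be the middle part of the resulting word. From the first crossing of $\eta_i$ to its last, the three arcs are parallel. So suitable angle functions on $a_i$ and $\eta_i$ also give the word $w_i$.

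(b) Cap the holes of $P$ with discs. These lie to the left of $A_i$ and to the right of $B_i$. The rotation numbers $1$ and $-1$ are therefore exactly the conditions for $\xi$ to extend over the discs without zeros.

Identify the capped surface with $\mathbb R^2$ so that the bars, which are disjoint arcs, are in the required position. A lift $\Theta$ exists because $\mathbb R^2$ is simply connected. On each bar it differs from the prescribed angle function by an integer. Rotating a disc around one bar through a full turn, by a Dehn twist in a surrounding annulus, changes this integer by $\pm1$ and does not affect the other bars. So all these integers can be made zero. ∎

From now on, use the angle functions of Lemma 4(a) on the lower curves, and let $Z(H)$ be the resulting value of (K). The exponents on $\eta_i$ have changed by a constant $2m_i$ that does not depend on $H$. Since $S^2$ is a coalgebra map and $S^2(\Lambda)=q\Lambda$,
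$$Z(H)=q^{m_1+\dots+m_g}\,K(M,f,H).$$
By Lemma 2(c), it remains to prove $Z(H_F)=Z(H)$.

The upper curves meet $P$ in disjoint arcs, which we call *strands*. They end on the bars $a_i$ from below and on the bars $b_i$ from above. For example, the following picture represents a framed $L(3,1)$ and has value $\lambda(\Lambda_{(3)}\Lambda_{(2)}\Lambda_{(1)})$.

```
              a  ===============
                   |    |    |
         .----.    |    |    |
         |    |    |    |    |
    b  =========================
        -1    0    0    0    0
```

## 4. Proof of the theorem

We evaluate (K) for $H$ with additional insertions on arcs in $P$. Every inserted factor takes part in the product along its upper curve. Put $n_i=|w_i|$.

### Two rules

**Stacking.** Take two parallel arcs with the same word and no inserted factors between them. Inserting $X$ on the right arc and $Y$ on the left arc is the same as inserting $XY$ on one of them.

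Indeed, at an even exponent $s$ the upper curve meets $X$ first, and $S^s$ preserves products. At an odd exponent it meets $Y$ first, and $S^s$ reverses products. For horizontal arcs, the rule says that tensors multiply from bottom to top.

**Absorption.** For $X\in H^{\otimes3}$, inserting $(\mathrm{id}\otimes\Delta^{n_i}\otimes\mathrm{id})(X)$ on $b_i$ is the same as replacing $\lambda$ by $\lambda[X]$ on $\mu_i$.

Indeed, let $X=x\otimes y\otimes z$. The middle factors stack with the insertion on $\eta_i$ to give $\Delta^{n_i}(\Lambda y)=\alpha(y)\Delta^{n_i}(\Lambda)$. The outer factors put $z$ at the very start of $\mu_i$ and $S^{-1}(x)$ at its very end.

### Step 1: twisting dresses the bars

To *dress* $a_i$ means to insert $J_{w_i}$ on it. To *dress* $b_i$ means to insert on it
$$J_{(-1,w_i,0)}^{-1}=(\mathrm{id}\otimes\Delta^{n_i}\otimes\mathrm{id})(E)\cdot\big(1\otimes J_{w_i}^{-1}\otimes1\big).$$
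This equality follows from (6), since $v_{-1}=u^{-1}$ and $v_0=1$.

Dress all the bars. By absorption and Lemma 2(b), the factor containing $E$ turns $\lambda$ into $\lambda_F$ on $\mu_i$. The remaining factors stack on $\eta_i$ to give $J_{w_i}\Delta^{n_i}(\Lambda)J_{w_i}^{-1}$. By Lemma 1, inserting this tensor places $S_F^{w_i}\Delta_F^{n_i}(\Lambda)$ at the crossings. Since $H$ and $H_F$ have the same product, *the value with all bars dressed is $Z(H_F)$.*

### Step 2: the sweep

Perturb the embedding away from the bars so that the critical points of height on the strands are nondegenerate maxima and minima. Arrange that these points and the bars all lie at different heights. Call them *events*.

If there is no event at height $t$, the horizontal line at that height, with angle function $\Theta$, has a word $w(t)$. Define $Z_t$ to be the value obtained by

> inserting $J_{w(t)}$ on this line and dressing all bars below it.

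For $t\ll0$ we have $Z_t=Z(H)$. For $t\gg0$ we have $Z_t=Z(H_F)$, by Step 1. Between events $Z_t$ is constant, because the factors only slide along the strands and their exponents do not change.

Now compare two lines just below and just above an event. Their words are $lwr$ and $lr$, in some order, where $w$ records the strands at the event. Write $F_3=h'\otimes h\otimes h''$. By (6),
$$J_{lwr}=J_l\Delta^{|l|}(h')\ \otimes\ J_w\Delta^{|w|}(h)\ \otimes\ J_r\Delta^{|r|}(h'').$$
Since $(\mathrm{id}\otimes\varepsilon\otimes\mathrm{id})F_3=F$, replacing the middle block by $\varepsilon(h)$ gives $J_l*J_r=J_{lr}$. So it suffices to check that, for every $h\in H$, the block $J_w\Delta^{|w|}(h)$ acts as $\varepsilon(h)$ and accounts for any change of dressing. There are four cases.

**A maximum.** As we pass the maximum from left to right, the tangent line turns clockwise through the horizontal. So $2(\Theta-\theta_\mu)$ increases through an integer, and $w=(s,s+1)$ for some $s$.

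Upward strands have even exponents. Inserting $x\otimes y$ thus contributes $S^s(x)S^{s+1}(y)$ for even $s$, and $S^{s+1}(y)S^s(x)$ for odd $s$. Both equal $S^s(xS(y))$. For $x\otimes y=J_w\Delta(h)$, equation (7) gives
$$xS(y)=v_sF^1h_{(1)}S(h_{(2)})S(F^2)S(v_{s+1})=\varepsilon(h)\,v_suS(v_{s+1})=\varepsilon(h)1.$$

**A minimum.** In the same way $w=(s+1,s)$, and inserting $x\otimes y$ contributes $S^s(S(x)y)$. By (7), $S(v_{s+1})v_s=u^{-1}$. So for $x\otimes y=J_w\Delta(h)$, equation (5) gives
$$S(x)y=S(h_{(1)})\,S(F^1)u^{-1}F^2\,h_{(2)}=\varepsilon(h)1.$$

**A bar $a_i$.** Here $w=w_i$, and the block occurs on the lower line, for which $a_i$ is undressed. It stacks with the insertion on $\eta_i$ to give
$$J_w\Delta^{n_i}(h)\cdot\Delta^{n_i}(\Lambda)=\varepsilon(h)\,J_w\Delta^{n_i}(\Lambda).$$
The remaining $J_w$ is the dressing of $a_i$, as required for the upper line.

**A bar $b_i$.** Here $w=(-1,w_i,0)$, and the block occurs on the upper line, for which $b_i$ is dressed. It stacks with the dressing to give
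$$J_w^{-1}\cdot J_w\Delta^{n_i+2}(h)=(\mathrm{id}\otimes\Delta^{n_i}\otimes\mathrm{id})\Delta^3(h).$$
By absorption and Lemma 2(a), this acts as $\varepsilon(h)$. The bar is left undressed, as required for the lower line.

Thus $Z_t$ does not depend on $t$, and $Z(H_F)=Z(H)$. This proves the theorem. ∎

Taking $M$ of genus one gives [CNW, Theorem 1.2], and taking $M=\mathbb M_{m,n}$ gives [CNW, Theorem 1.3]. The general case answers [CNW, Question 1.1] affirmatively.
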